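# A finite-dimensional reduction for the local minimality of cavities in nonlinearly elastic bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy of a nonlinearly elastic body with cavities and cracks, in any dimension. Near a smooth equilibrium, whether its shape is stable, degenerate or unstable, minimization over arbitrary voids and fractured deformations reduces to a smooth function of finitely many moments of the void. The hypotheses concern only the deformation on the fixed domain, and they are necessary for the estimate we prove. We deduce that minimality under smooth variations implies minimality under all nearby variations, a quantitative second order criterion, a Łojasiewicz inequality, and a minimax property of saddles.

## 1. Introduction

A cavity in a stressed solid changes shape by diffusion of atoms along its boundary. Surface tension rounds it, the elastic energy elongates it, and beyond a critical load it collapses into a slit [SW]. The basic static questions are which equilibria are local minimizers, and how high the energy barriers between them are. Since a void can degenerate into a crack, the answers should hold in a topology which allows fracture and changes of connectivity.

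For planar starshaped cavities in linear elasticity, existence and regularity of minimizers were proved in [FFLM]. In the same setting Capriani, Julin and Pisante [CJP] showed that a smooth critical point with positive second variation is a local minimizer in the Hausdorff distance, with a quadratic estimate. They singled out the removal of starshapedness as an open problem. Their method comes from [FM] and [AFM], and was applied to the planar Mumford–Shah functional in [BM]. It rests on the regularity of minimizers of penalized problems, which is not available in finite elasticity. Accordingly, Bonacini's criterion for nonlinearly elastic films [Bo] compares only graphs whose deformation gradients are uniformly close to that of the equilibrium.

On a fixed domain, and for energies with polynomial growth, sufficient conditions for strong local minima were found by Grabovsky and Mengesha [GM]; see also [CK]. Minimality with respect to small cracks was studied in [CGP], mainly in the plane and for convex energies. Ball [Ba] lists the understanding of local minimizers of nonlinear fracture energies among the open problems of elasticity.

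All these second order criteria require a positive second variation. They do not apply at a bifurcation point, or to an equilibrium which breaks a continuous symmetry of the problem. Nor do they describe the saddles which determine energy barriers. In this paper we treat all these cases at once.

We consider the energy
$$
\mathcal F_\kappa(G,v)=\int_{\Omega\setminus G}W(\nabla v)\,dx+\int_{\partial^*G}\gamma(\nu_G)\,d\mathcal H+\kappa\,\mathcal H(J_v\cap G^{(0)}). \tag{1.1}
$$
Here $\mathcal H$ is the $(n-1)$-dimensional Hausdorff measure, the void $G\subset\Omega\subset\mathbb R^n$ is any set of finite perimeter with prescribed volume, and the last term measures the cracks in the solid. The stored energy $W$ need not be convex, and may blow up as $\det\nabla v\to0$. In the relaxation of the energy of regular voids, cracks have density $2\gamma$ [BCS, CF]. Our lower bounds hold for every $\kappa>0$, so they cover that functional as well.

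Our main result is Theorem 5.1. Let $(F,y)$ be a smooth critical pair. Assume that the elastic second variation on the fixed domain is coercive, and that a pointwise condition of Weierstrass type holds. Nothing is assumed about the stability of the shape. Then there are finitely many moments $\ell(G)\in\mathbb R^m$ and a smooth family of regular crack-free pairs $(F_a,y_a)$, with energy $f(a)$, such that every admissible pair near $(F,y)$ satisfies
$$
\mathcal F_\kappa(G,v)\ge f(a)+c\Big(|G\triangle F_a|^2+\int_{\Omega\setminus G}\min\{|\nabla v-\nabla y_a|^2,1\}\,dx+\kappa\,\mathcal H(J_v\cap G^{(0)})\Big),\qquad a=\ell(G).
$$
Both hypotheses are necessary for this estimate. For energies with polynomial growth, the Weierstrass condition is the usual strong quasiconvexity in the interior and at the boundary, and "near" can be taken in the sense of convergence in measure.

It follows that $(F,y)$ is a local minimizer if and only if $0$ is a local minimum point of $f$. If the second variation is positive one can take $m=0$, which gives the estimate of [CJP] for finite strains, in every dimension and for voids of any shape. We also obtain a Łojasiewicz inequality for degenerate minimizers and a minimax property for saddles. The analogous results for the area functional, proved by means of regularity theory, are due to Chodosh, Engelstein and Spolaor [CES] and to White [Wh].

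The equilibrium itself is always assumed to be smooth. Linearized elasticity does not satisfy our coercivity assumption (2.1), and is not treated here.

The paper is organized as follows. In Section 3 we expand the energy to second order under variations with small Lipschitz norm, and in Section 4 we construct $f$. Section 5 contains the proof of the main theorem, which uses no regularity theory for minimizers. We split a competitor into a small Lipschitz variation and a remainder supported on a small set. We then cut the remainder into cubes by inserting new cracks. Unlike multiplication by a cut-off function, this respects the constraint on the determinant. In Section 6 we relate our Weierstrass condition to quasiconvexity, and in Section 7 we compute the stability threshold of a circular cavity at finite strain.

Several tools are borrowed. The excess (3.1) is the relative entropy of [FLS], and the approximation of a boundary through a $BV$ function of its slices is in the spirit of [DS]. The truncation combines [AF] with the Poincaré inequality of [DCL], and its level is chosen as in [DMS]. Separating a weak from a strong part of a variation is the idea of [GM].

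## 2. Preliminaries

Throughout, $n\ge2$, $\Omega\subset\mathbb R^n$ is a bounded open set with smooth boundary, and $q(Z):=\min\{|Z|^2,1\}$.

The stored energy $W:\mathbb M^{n\times n}\to[0,\infty]$ is continuous, and is finite and smooth on $\{\det A>0\}$. We assume that, for some $p>1$ and $\theta_0>0$,
$$
W(A)\ge C^{-1}|A|^p-C, \tag{2.1}
$$
$$
W(H_1AH_2)\le W(A)+C\theta\,(1+W(A))\quad\text{if } |H_1-I|,\ |H_2-I|\le\theta\le\theta_0. \tag{2.2}
$$
Condition (2.2) is the integrated form of the stress bounds of [Ba]. It holds for the energies
$$
W(A)=\mu_1|A|^p+\mu_2|\operatorname{cof}A|^s+h(\det A),\qquad \mu_1>0,\ \mu_2\ge0,\ s\ge1, \tag{2.3}
$$
where $h\ge0$ is smooth on $(0,\infty)$, $|th'(t)|\le C(1+h(t))$, $h(0^+)=\infty$, and $h=\infty$ on $(-\infty,0]$.

The surface tension $\gamma$ is a norm, smooth away from the origin, with $D^2\gamma(\nu)$ positive definite on $\nu^\perp$. We write $P_\gamma(G)$ for the second term in (1.1), and $G^{(0)}$ for the set of points where $G$ has density zero.

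We refer to [AFP] for sets of finite perimeter and $GSBV$ functions. The space $GSBV^p(U)$ consists of the maps $u\in GSBV(U;\mathbb R^n)$ with $\nabla u\in L^p$ and $\mathcal H(J_u)<\infty$. It is a vector space, and membership can be checked componentwise [DFT, Section 2]. It is stable under bi-Lipschitz changes of variables, composition with Lipschitz maps, and multiplication by characteristic functions of sets of finite perimeter.

A *regular pair* $(F,y)$ consists of the following:

- a nonempty open set $F\Subset\Omega$ with $C^4$ boundary $\Sigma$, such that $\mathbb R^n\setminus\overline F$ is connected;
- a map $y\in C^4(\overline\Omega;\mathbb R^n)$ with $\det\nabla y>0$ on $\overline D$, where $D:=\Omega\setminus\overline F$.

The values of $y$ in $F$ are an arbitrary extension. Let $\nu$ be the outer normal of $F$, $B_\Sigma:=D_\tau\nu$, and $\sigma:=DW(\nabla y)$. Given a smooth function $g$, the pair is *$g$-critical* if
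$$
\operatorname{div}\sigma=0\ \text{ in }D,\qquad \sigma\nu=0\ \text{ on }\Sigma,\qquad \operatorname{div}_\tau D\gamma(\nu)-W(\nabla y)=g\ \text{ on }\Sigma. \tag{2.4}
$$
It is *critical* if it is of class $C^\infty$ and $g$ is a constant $\Lambda$.

Fix a critical pair and extend $y$ smoothly to $\mathbb R^n$. A pair $(G,v)$ is *admissible* if $G\subset\Omega$ has finite perimeter, $|G|=|F|$, and $v-y\in GSBV^p(\mathbb R^n)$ vanishes outside $\Omega$. Thus voids and cracks on $\partial\Omega$ are allowed, and are counted in (1.1). We omit $\kappa$ when there are no cracks. Closeness to $(F,y)$ is measured by
$$
\operatorname{dist}_0(G,v):=|G\triangle F|+\int_{\Omega\setminus G}\min\{|v-y|,1\},\qquad
\operatorname{dist}_1(G,v):=|G\triangle F|+\int_{\Omega\setminus G}\min\{|\nabla v-\nabla y|,1\}.
$$

The Weierstrass excess function is
$$
E(A,Z):=W(A+Z)-W(A)-DW(A):Z.
$$
By (2.1), for $A$ in a compact subset of $\{\det>0\}$,
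$$
E(A,Z)\ge\tfrac12W(A+Z)-C. \tag{2.5}
$$
Set $H_x:=\mathbb R^n$ for $x\in D$, and $H_x:=\{z:z\cdot\nu(x)>0\}$ for $x\in\Sigma$.

**Definition 2.1.** The pair satisfies the *Weierstrass condition* if there is $c_W>0$ with the following property. Let $x\in D\cup\Sigma$, and let $\varphi_k\in GSBV^p(H_x)$ vanish outside $B_1$ and satisfy $|\{\varphi_k\ne0\}|+\mathcal H(J_{\varphi_k})\le t_k\to0$. Then
$$
\int_{H_x}E(\nabla y(x),\nabla\varphi_k)\ge c_W\int_{H_x}q(\nabla\varphi_k)-o(t_k). \tag{2.6}
$$

Taking $\varphi_k=r_k\varphi(\cdot/r_k)$ with $\varphi$ a Sobolev map, we see that this implies strong quasiconvexity in the interior, and at the boundary in the sense of [BaM]. Section 6 gives a converse.

The next lemma lets us straighten a deformation without leaving the set where $W$ is finite.

**Lemma 2.2.** *Let $A$ belong to a compact subset of $\{\det>0\}$. Let $Y$ be Lipschitz on a ball, with $|\nabla Y-A|\le\theta$ and $\theta$ small. There is a homeomorphism $T$ of $\mathbb R^n$ such that $T(Y(z))=Az$ on the ball and*
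$$
\operatorname{Lip}(T-\mathrm{id})+\operatorname{Lip}(T^{-1}-\mathrm{id})\le C\theta.
$$
*For every $v\in GSBV^p$ one has $\nabla(T\circ v)=H\nabla v$ a.e., with $|H-I|\le C\theta$. The same holds for $T^{-1}$.*

*Proof.* Extend $Y(z)-Az$ to $\mathbb R^n$ with Lipschitz constant $C\theta$. The extended $Y$ is a bi-Lipschitz homeomorphism, and we take $T=AY^{-1}$. At points of approximate differentiability, $|\nabla(T\circ v-v)\,e|\le C\theta|\nabla v\,e|$ for all vectors $e$. This gives the factorization. ∎

Let $d$ be the signed distance from $\Sigma$, negative in $F$, and let $N:=\nabla d$. Fix a small $\rho$, so that $X(x,s):=x+s\nu(x)$ parametrizes $\{|d|<\rho\}\Subset\Omega$ and $\det\nabla y>0$ on the closure of this set. Fix $\zeta\in C_c^\infty(-\rho,\rho)$ with $0\le\zeta\le1$ and $\zeta(s)=1-s^2$ near $0$.

For $\psi$ small in $W^{1,\infty}(\Sigma)$, define
$$
\Phi_\psi(X(x,s)):=X(x,s+\zeta(s)\psi(x)),
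$$
and let $\Phi_\psi$ be the identity elsewhere. Put
$$
G_\psi:=\Phi_\psi(F),\qquad \Gamma_\psi:=\partial G_\psi,\qquad D_\psi:=\Omega\setminus\overline{G_\psi}.
$$
The constants in Lemma 3.1 and in Lemmas 5.3–5.6 are uniform as the regular pair varies in a small $C^4$-neighbourhood of the fixed one.

## 3. Calculation of the second variation

Let $(F,y)$ be a regular pair and set $\xi:=\zeta(d)D\gamma(N)$. By the divergence theorem,
$$
P_\gamma(G)=\int_G\operatorname{div}\xi+\operatorname{Exc}(G),\qquad \operatorname{Exc}(G):=\int_{\partial^*G}\big(\gamma(\nu_G)-\xi\cdot\nu_G\big)\,d\mathcal H. \tag{3.1}
$$
By the ellipticity of $\gamma$, the last integrand is at least $c|\nu_G-N|^2$ in $\{|d|<\rho\}$, and at least $c$ elsewhere. Moreover $\operatorname{Exc}(F)=0$.

For $\psi\in H^1(\Sigma)$ and $u\in H^1(D;\mathbb R^n)$ vanishing on $\partial\Omega$, set $\|(\psi,u)\|^2:=\|\psi\|_{H^1}^2+\|u\|_{H^1}^2$ and
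$$
\begin{aligned}
\mathcal Q(\psi,u):={}&\int_DD^2W(\nabla y)[\nabla u,\nabla u]+2\int_\Sigma\operatorname{div}_\tau(\psi\sigma)\cdot u\\
&+\int_\Sigma D^2\gamma(\nu)[\nabla\psi,\nabla\psi]-\int_\Sigma\big(\operatorname{tr}(D^2\gamma(\nu)B_\Sigma^2)+\partial_\nu W(\nabla y)\big)\psi^2 .
\end{aligned}\tag{3.2}
$$
Minimizing in $u$ gives a nonlocal form of the kind used in [CJP] and [Bo].

**Lemma 3.1.** *Let $(F,y)$ be $g$-critical. Let $\psi\in W^{1,\infty}(\Sigma)$ and $u\in W^{1,\infty}(D_\psi)$ have norms at most a small $\delta$, with $u=0$ on $\partial\Omega$. Put $\hat u:=u\circ\Phi_\psi$. Then*
$$
\mathcal F(G_\psi,y+u)-\mathcal F(F,y)-\int_{G_\psi}g+\int_Fg=\frac12\mathcal Q(\psi,\hat u)-\frac12\int_\Sigma\partial_\nu g\,\psi^2+O(\delta)\|(\psi,\hat u)\|^2. \tag{3.3}
$$
*Moreover, $\operatorname{Exc}(G_\psi)$ is comparable to $\|\psi\|_{H^1}^2$, and $\|\sigma\nu_{G_\psi}\|_{L^2(\Gamma_\psi)}\le C\|\psi\|_{H^1}$.*

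*Proof.* Let $J(x,s):=\det(I+sB_\Sigma(x))$ and $b:=(I+\psi B_\Sigma)^{-1}\nabla\psi$. The vector area element of $\Gamma_\psi$ is $J(x,\psi)(\nu-b)\,d\mathcal H$. Hence
$$
\begin{aligned}
\operatorname{Exc}(G_\psi)&=\int_\Sigma J\,\big(\gamma(\nu-b)-(1-\psi^2)D\gamma(\nu)\cdot(\nu-b)\big)\\
&=\int_\Sigma\Big(\tfrac12D^2\gamma(\nu)[\nabla\psi,\nabla\psi]+\gamma(\nu)\psi^2\Big)+O(\delta)\|\psi\|_{H^1}^2 .
\end{aligned}
$$
The function $k:=\operatorname{div}\xi-W(\nabla y)-g$ vanishes on $\Sigma$ by (2.4). Since $\partial_\nu D^2d=-B_\Sigma^2$ and $\zeta''(0)=-2$,
$$
\partial_\nu k=-\operatorname{tr}(D^2\gamma(\nu)B_\Sigma^2)-2\gamma(\nu)-\partial_\nu W(\nabla y)-\partial_\nu g .
$$
By (3.1), the left side of (3.3) for $u=0$ equals $\operatorname{Exc}(G_\psi)+\int_\Sigma\int_0^\psi kJ\,ds$. This proves (3.3) for $u=0$.

For general $u$ we must add
$$
\int_{D_\psi}\big(W(\nabla y+\nabla u)-W(\nabla y)\big)=\int_{D_\psi}\sigma:\nabla u+\frac12\int_DD^2W(\nabla y)[\nabla\hat u,\nabla\hat u]+O(\delta)\|\hat u\|_{H^1}^2 .
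$$
We integrate the linear term by parts. Since $\operatorname{div}\sigma$ vanishes in $D$ and is $O(|d|)$ in $D_\psi\setminus D$, the volume term is $O(\delta)\|\psi\|_{L^2}^2$. On $\Sigma$, (2.4) gives $\operatorname{div}_\tau\sigma=-(\partial_\nu\sigma)\nu$. Therefore
$$
J\,\sigma(X(x,\psi))(\nu-b)=\psi(\partial_\nu\sigma)\nu-\sigma\nabla\psi+O(\psi^2+|\nabla\psi|^2)=-\operatorname{div}_\tau(\psi\sigma)+O(\psi^2+|\nabla\psi|^2).
$$
The outer normal of $D_\psi$ is $-\nu_{G_\psi}$, so this yields the mixed term in (3.2). It also gives the last assertion. ∎

**Definition 3.2.** A critical pair is *elastically stable* if $\mathcal Q(0,u)\ge c\|u\|_{H^1}^2$ for some $c>0$ and all $u$. It has *positive second variation* if $\mathcal Q(\psi,u)>0$ for all $(\psi,u)\ne0$ with $\int_\Sigma\psi=0$.

Elastic stability refers to the fixed domain. It leaves only finitely many directions in which the shape can fail to be stable.

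**Lemma 3.3.** *Let $(F,y)$ be elastically stable. There are polynomials $g_0=1,g_1,\dots,g_m$, linearly independent on $\Sigma$, such that*
$$
\mathcal Q(\psi,u)\ge c\|(\psi,u)\|^2-C\sum_{i=0}^m\Big(\int_\Sigma\psi g_i\Big)^2\quad\text{for all }(\psi,u). \tag{3.4}
$$
*If the second variation is positive, one can take $m=0$.*

*Proof.* The mixed term is bounded by $C\|\psi\|_{H^{1/2}}\|u\|_{H^1}$. By interpolation,
$$
\mathcal Q(\psi,u)\ge c\|(\psi,u)\|^2-C\|\psi\|_{L^2}^2. \tag{3.5}
$$
Choose polynomials $g_i$ whose restrictions form an orthogonal basis of $L^2(\Sigma)$. The embedding $H^1\subset L^2$ is compact. So for each $\theta>0$ there is $m$ with
$$
\|\psi\|_{L^2}^2\le\theta\|\psi\|_{H^1}^2+C\sum_{i\le m}\Big(\int_\Sigma\psi g_i\Big)^2,
$$
and (3.4) follows.

If (3.4) fails for $m=0$, there are pairs of norm one with $\mathcal Q(\psi_j,u_j)+j(\int\psi_j)^2\le1/j$. By (3.5), $\mathcal Q$ is weakly lower semicontinuous and a weak limit $(\psi,u)$ of these pairs is nonzero. It satisfies $\int\psi=0$ and $\mathcal Q(\psi,u)\le0$, so the second variation is not positive. ∎

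## 4. The reduced energy

In this section we carry out a Lyapunov–Schmidt reduction among regular pairs. With $g_i$ as in Lemma 3.3, define the moments
$$
\ell(G):=\Big(\int_Gg_i-\int_Fg_i\Big)_{i=1}^m\in\mathbb R^m .
$$

**Proposition 4.1.** *Let $(F,y)$ be an elastically stable critical pair. For $a\in\mathbb R^m$ small there are admissible regular pairs $(F_a,y_a)$, with $F_a=G_{\psi_a}$ and $(F_0,y_0)=(F,y)$, having the following properties.*

1. *$\ell(F_a)=a$, and $(F_a,y_a)$ is $g^a$-critical for some $g^a\in\operatorname{span}\{g_i\}$, with $g^a\to\Lambda$ as $a\to0$.*
2. *The map $a\mapsto(\psi_a,y_a\circ\Phi_{\psi_a})\in C^4(\Sigma)\times C^4(\overline D)$ and the reduced energy $f(a):=\mathcal F(F_a,y_a)$ are smooth. They are analytic if $W$ is analytic near $\nabla y(\overline D)$ and $\gamma$ is analytic away from the origin.*
3. *$Df(0)=0$, and $D^2f(0)$ has the same index and nullity as $\mathcal Q$ on $\{\int_\Sigma\psi=0\}$.*

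*Proof.* **Step 1.** We first solve for the deformation, as in [Bo, Section 3]. Elastic stability implies strong ellipticity and the complementing condition [SS]. By the Lax–Milgram theorem and the Schauder estimates of [ADN], the operator
$$
u\mapsto\big(\operatorname{div}(D^2W(\nabla y)\nabla u),\ (D^2W(\nabla y)\nabla u)\nu\big)
$$
is an isomorphism from $\{u\in C^{4,1/2}(\overline D):u|_{\partial\Omega}=0\}$ onto $C^{2,1/2}(\overline D)\times C^{3,1/2}(\Sigma)$.

Pull back by $\Phi_\psi$ the first two equations in (2.4), written on $D_\psi$. Since $\Phi_\psi$ is affine in $\psi$, they are given by a smooth map between these Hölder spaces, which is analytic if $W$ is; see [Va]. By the implicit function theorem, for $\psi$ small in $C^{4,1/2}(\Sigma)$ they have a solution $y^\psi$ equal to $y$ on $\partial\Omega$. The map $\psi\mapsto y^\psi\circ\Phi_\psi$ has the same regularity. By elastic stability, $y^\psi$ minimizes the elastic energy on $D_\psi$ in a $C^1$-neighbourhood whose size is independent of $\psi$.

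**Step 2.** Let $e(\psi):=\mathcal F(G_\psi,y^\psi)-\Lambda|G_\psi|$. Its first variation is $De(\psi)[\chi]=\int_\Sigma\mathcal E(\psi)\chi\,J(x,\psi)$, where
$$
\mathcal E(\psi):=\big(\operatorname{div}_\tau D\gamma(\nu_{G_\psi})-W(\nabla y^\psi)\big)\circ\Phi_\psi-\Lambda\in C^{2,1/2}(\Sigma).
$$
As $\mathcal E(0)=0$, the operator $L:=D\mathcal E(0)$ represents $D^2e(0)$. By Lemma 3.1 and the minimality of $y^\psi$,
$$
\int_\Sigma\psi\,L\psi=\min_u\mathcal Q(\psi,u). \tag{4.1}
$$
The operator $L$ differs from $-\operatorname{div}_\tau(D^2\gamma(\nu)\nabla\,\cdot)$ by a bounded map from $C^{4,1/2}$ to $C^{3,1/2}$. Hence it is Fredholm of index zero.

We now solve for $(\psi,\mu)\in C^{4,1/2}(\Sigma)\times\mathbb R^{m+1}$ the system
$$
\mathcal E(\psi)=\sum_{i=0}^m\mu_i\,g_i\circ\Phi_\psi,\qquad |G_\psi|=|F|,\qquad \ell(G_\psi)=a.
$$
Its linearization at the origin is
$$
(\psi,\mu)\mapsto\Big(L\psi-\sum\mu_ig_i,\ \big(\textstyle\int_\Sigma\psi g_i\big)_{i=0}^m\Big),
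$$
which has index zero. An element of the kernel has $\int\psi L\psi=0$. Then $\psi=0$ by (3.4) and (4.1), and consequently $\mu=0$. The implicit function theorem gives (1) and (2).

**Step 3.** Since $f(a)=e(\psi_a)+\Lambda|F|$ and $De(0)=0$, we have $Df(0)=0$ and $D^2f(0)[a,a]=\int\psi_a'L\psi_a'$, where $\psi_a':=\frac{d}{dt}\psi_{ta}|_{t=0}$. The space $\{\int\psi=0\}$ is the direct sum of $\{\psi'_a:a\in\mathbb R^m\}$ and $\{\psi:\int\psi g_i=0,\ 0\le i\le m\}$. These summands are orthogonal for the form (4.1), because $L\psi_a'\in\operatorname{span}\{g_i\}$. The form is positive on the second summand, and $\mathcal Q(0,\cdot)$ is positive. This proves (3). ∎

We extend $y_a$ to $F_a$ so that $y_a\to y$ in $C^4(\overline\Omega)$ as $a\to0$, and we set $y_a=y$ outside $\Omega$.

## 5. Local minimality

We now show that the pairs $(F_a,y_a)$ control all nearby admissible pairs.

**Theorem 5.1.** *Let $(F,y)$ be a critical pair which is elastically stable and satisfies the Weierstrass condition. There is $c>0$ with the following property. For every $\kappa>0$ there is $\varrho>0$ such that every admissible pair with $\operatorname{dist}_1(G,v)\le\varrho$ satisfies, for $a=\ell(G)$,*
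$$
\mathcal F_\kappa(G,v)\ge f(a)+c\Big(|G\triangle F_a|^2+\int_{\Omega\setminus G}q(\nabla v-\nabla y_a)+\kappa\,\mathcal H(J_v\cap G^{(0)})\Big). \tag{5.1}
$$
*Conversely, suppose that a critical pair has this property for the competitors with $G=F$, for which $(F_a,y_a)=(F,y)$. Then it is elastically stable and satisfies the Weierstrass condition.*

**Corollary 5.2.** *Assume the hypotheses of Theorem 5.1 and fix $\kappa>0$. Neighbourhoods refer to $\operatorname{dist}_1$.*

1. *$(F,y)$ is a local minimizer of $\mathcal F_\kappa$ if and only if $0$ is a local minimum point of $f$. In particular, minimality among $C^4$-close regular pairs implies local minimality among all admissible pairs.*
2. *The second variation is positive if and only if, for some $c>0$ and all admissible pairs in a neighbourhood,*
$$
\mathcal F_\kappa(G,v)\ge\mathcal F(F,y)+c\Big(|G\triangle F|^2+\int_{\Omega\setminus G}q(\nabla v-\nabla y)\Big). \tag{5.2}
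$$
3. *Let $W$ and $\gamma$ be analytic as in Proposition 4.1, and let $(F,y)$ be a local minimizer. There are $\beta\ge2$ and $c>0$ such that, in a neighbourhood,*
$$
\mathcal F_\kappa(G,v)\ge\mathcal F(F,y)+c\,\inf\{|G\triangle F_a|^\beta: f(a)=f(0)\}.
$$
4. *Let $\mathcal Q$ have index $j\ge1$ and no kernel on $\{\int\psi=0\}$. Choose Morse coordinates $(a',a'')\in\mathbb R^j\times\mathbb R^{m-j}$ with $f=f(0)-|a'|^2+|a''|^2$. Consider admissible pairs $(G_t,v_t)$ in a small neighbourhood, indexed by the closed unit ball of $\mathbb R^j$, with $\chi_{G_t}$ continuous in $L^1$. Suppose that $a'(\ell(G_t))$ does not vanish on the boundary sphere and has nonzero degree there. Then $\sup_t\mathcal F_\kappa(G_t,v_t)>\mathcal F(F,y)$, unless the family passes through $(F,y)$.*

*Proof.* Part (1) follows from (5.1) and the admissibility of $(F_a,y_a)$.

If the second variation is positive, take $m=0$ to get (5.2). Conversely, let $\psi,u$ be smooth with $\int\psi=0$. Choose $\psi_t=t\psi+O(t^2)$ with $|G_{\psi_t}|=|F|$, and test (5.2) with $(G_{\psi_t},y+tu\circ\Phi_{\psi_t}^{-1})$. Lemma 3.1 gives $\mathcal Q(\psi,u)\ge c(\|\psi\|_{L^1}^2+\|\nabla u\|_{L^2}^2)$, which extends to all $(\psi,u)$ by density. This proves (2).

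For (3), Łojasiewicz's inequality for analytic functions [Lo] gives $f(a)-f(0)\ge c\operatorname{dist}(a,\{f=f(0)\})^\beta$ near $0$. Combine this with (5.1) and $|F_a\triangle F_b|\le C|a-b|$.

For (4), some $t$ has $a'=0$. By (5.1) the corresponding pair has energy at least $f(0)$. Equality forces $G_t=F$ and $v_t=y$ in $D$. ∎

The proof of Theorem 5.1 needs four lemmas. Let $\mathcal M$ be the centred maximal operator on $\mathbb R^n$ or on $\Sigma$. We write $|\cdot|$ also for the measure of subsets of $\Sigma$. For $\eta\in(0,1)$, put $\Delta_\eta:=\{2^{-j}\eta:0\le j\le1/\eta\}$.

**Lemma 5.3.** *Let $\omega$ be a positive measure with $\omega\le b+\mu$, where $\|b\|_{L^2}^2+\|\mu\|\le\varepsilon^2$ and $\|\mu\|$ is the total mass. There is $\delta\in\Delta_\eta$ with $\delta^2|\{\mathcal M\omega>\delta\}|\le C\eta\varepsilon^2$.*

*Proof.* The sum of $\delta^2|\{\mathcal Mb>\delta/2\}|$ over $\delta\in\Delta_\eta$ is at most $C\|\mathcal Mb\|_{L^2}^2\le C\varepsilon^2$. It has at least $1/\eta$ terms, so one of them is at most $C\eta\varepsilon^2$. By the weak type estimate, $\delta^2|\{\mathcal M\mu>\delta/2\}|\le C\delta\varepsilon^2\le C\eta\varepsilon^2$. ∎

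The second lemma replaces a void by a graph.

**Lemma 5.4.** *For every small $\eta>0$ there are $\varepsilon_\eta,C_\eta>0$ with the following property. If $\operatorname{Exc}(G)\le\varepsilon^2\le\varepsilon_\eta^2$ and $|G\triangle F|\le\varepsilon_\eta$, there is $\psi$ with $\|\psi\|_{W^{1,\infty}}\le\eta$ such that*
$$
\operatorname{Exc}(G_\psi)\le\operatorname{Exc}(G)+\eta\varepsilon^2,\qquad \mathcal H(\partial^*G\triangle\Gamma_\psi)\le C_\eta\varepsilon^2,\qquad |G\triangle G_\psi|\le C_\eta\varepsilon^{2n/(n-1)}.
$$
*In particular, $|G\triangle F|^2\le C\operatorname{Exc}(G)$ when $|G\triangle F|$ is small.*

*Proof.* Let $R$ be the set of points of $\partial^*G\cap\{|d|<\rho\}$ at which $\nu_G\cdot N\ge1/2$. Then $\mathcal H(\partial^*G\setminus R)\le C\varepsilon^2$.

By the slicing theory of sets of finite perimeter, for a.e. $x\in\Sigma$ the set $G_x:=\{s\in(-\rho,\rho):X(x,s)\in G\}$ is a finite union of intervals. Its endpoints in $(-\rho,\rho)$ are the points of $\partial^*G$ on the fibre. Right endpoints have $\nu_G\cdot N>0$, and left endpoints have $\nu_G\cdot N<0$.

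Let $\Sigma_1$ consist of the exceptional points and of those $x$ whose fibre meets $\partial^*G\setminus R$. Then $|\Sigma_1|\le C\varepsilon^2$. On each fibre, the number of right endpoints exceeds the number of left endpoints by at most one. By the area formula, the part of $R$ above $\Sigma_1$ therefore has measure at most $C\varepsilon^2$. Let $R'$ be the rest of $R$, so that
$$
\mathcal H(\partial^*G\setminus R')\le C\varepsilon^2.
$$

Define
$$
h(x):=\int_{-\rho}^\rho(\chi_G-\chi_F)(X(x,s))\,ds.
$$
For $x\notin\Sigma_1$ there are no left endpoints, so $G_x=(-\rho,h(x))$. Here $h=\pm\rho$ if the fibre is full or empty. In particular, $R'$ is a graph.

The function $h$ belongs to $BV(\Sigma)$. The measure $|Dh|$ is bounded by a multiple of the projection onto $\Sigma$ of $|\nu_G-(\nu_G\cdot N)N|\,\mathcal H$ restricted to $\partial^*G\cap\{|d|<\rho\}$. The contribution of $R'$ is a function $b$ with $\|b\|_{L^2}^2\le C\varepsilon^2$. The rest is a measure of mass at most $C\varepsilon^2$.

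Choose $\delta\in\Delta_\eta$ by Lemma 5.3. Let $S$ be the union of $\Sigma_1$, of $\{\mathcal M|Dh|>\delta\}$, and of the set where $h$ differs from its Lebesgue value or has none. Then $\delta^2|S|\le C\eta\varepsilon^2$.

By the pointwise maximal inequality for $BV$ functions, $h$ is $C\delta$-Lipschitz on $\Sigma\setminus S$. On this set it also satisfies $|h|\le C\delta+C\|h\|_{L^1}\le C\delta$, if $\varepsilon_\eta$ is small. Let $\psi$ be an extension of $h|_{\Sigma\setminus S}$ with $\|\psi\|_{W^{1,\infty}}\le C\delta$.

Above $\Sigma\setminus S$, the sets $\Gamma_\psi$ and $R'$ coincide and have the same normal a.e. Therefore
$$
\operatorname{Exc}(G_\psi)\le\operatorname{Exc}(G)+C\delta^2|S|,\qquad \mathcal H(\partial^*G\triangle\Gamma_\psi)\le C\varepsilon^2+C|S|.
$$
The perimeter of $G\triangle G_\psi$ equals $\mathcal H(\partial^*G\triangle\Gamma_\psi)$, so the isoperimetric inequality gives the third estimate. It remains to replace $\eta$ by $\eta/C$.

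The last assertion follows from $|G\triangle F|\le|G\triangle G_\psi|+C\|\psi\|_{L^1}$ and Lemma 3.1. It is trivial when $\operatorname{Exc}(G)$ is not small. ∎

In the next two lemmas, $(U,O)$ is either $(H_x,B_1)$, or $(\mathbb R^n\setminus\overline{G_\psi},\Omega)$ with $\psi$ small in $W^{1,\infty}$. The constants do not depend on $\psi$, because $\Phi_\psi$ is uniformly bi-Lipschitz.

**Lemma 5.5.** *Let $w\in GSBV^p(U)$ vanish outside $O$, and let $\lambda>0$. There is a Lipschitz map $u$ on $\mathbb R^n$, vanishing outside $O$, such that $\|u\|_{W^{1,\infty}}\le C\lambda$ and*
$$
|U\cap\{w\ne u\}|\le|\{\mathcal M(|\nabla w|\chi_U)>\lambda\}|+C\,\mathcal H(J_w)^{n/(n-1)}.
$$

*Proof.* Fix a small $\theta>0$. Call $x\in U\cap O$ *good* if $w$ is approximately continuous at $x$, $\mathcal M(|\nabla w|\chi_U)(x)\le\lambda$, and
$$
\mathcal H(J_w\cap B_r(x))\le\theta r^{n-1}\quad\text{for all } r>0.
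$$
By Vitali's covering lemma, the last condition fails on a set of measure at most $C(\mathcal H(J_w)/\theta)^{n/(n-1)}$.

We argue with one component of $w$. Let $x$ be good and $r\le4\operatorname{diam}O$. Let $A_1,A_2\subset U\cap B_r(x)$ have measure at least $c_0r^n$, with $c_0$ a small geometric constant. We claim that
$$
\operatorname*{ess\,inf}_{A_1}w-\operatorname*{ess\,sup}_{A_2}w\le C\lambda r. \tag{5.3}
$$
Indeed, if $\operatorname{ess\,sup}_{A_2}w<s<\operatorname{ess\,inf}_{A_1}w$, the relative isoperimetric inequality shows that $\{w>s\}$ has perimeter at least $cr^{n-1}$ in $U\cap B_{Cr}(x)$. For $\theta$ small, at least half of it lies outside $J_w$. The coarea formula and the bound $\int_{U\cap B_{Cr}(x)}|\nabla w|\le C\lambda r^n$ give (5.3).

Let $\mathfrak m(x,r)$ be a median of $w$ on $U\cap B_r(x)$. By (5.3), $|\mathfrak m(x,r)-\mathfrak m(x',r/2)|\le C\lambda r$ whenever $x'\in U$ and $|x-x'|\le r/2$. Taking $x'=x$ and summing over dyadic radii, we get $|w(x)-\mathfrak m(x,r)|\le C\lambda r$. It follows that $w$ is $C\lambda$-Lipschitz on the good set.

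For $r=2\operatorname{dist}(x,\partial O)$, the set $U\cap B_r(x)\setminus O$ has measure at least $c_0r^n$, and $w$ vanishes on it. So (5.3) also gives $|w(x)|\le C\lambda\operatorname{dist}(x,\partial O)$. Let $u$ be a Lipschitz extension of the map equal to $w$ at good points and to $0$ outside $O$. ∎

The last lemma says that a smooth stress does negligible work on small cracks.

**Lemma 5.6.** *Let $\varphi\in GSBV^p(U)$ vanish outside $O$, with*
$$
|\{\varphi\ne0\}|+\mathcal H(J_\varphi)+\int_U|\nabla\varphi|^p\le t.
$$
*For every matrix field $\sigma\in C^1(\overline{U\cap O})$, as $t\to0$,*
$$
\Big|\int_U\sigma:\nabla\varphi\Big|\le o(t)\|\sigma\|_{C^1}+o(t^{1/2})\|\sigma\nu_U\|_{L^2(O\cap\partial U)}.
$$

*Proof.* Truncate each component of $\varphi$ at the levels $\pm\tau$, where $\tau=t^{1/(2n)}$, and call the result $\bar\varphi$. Hölder's inequality gives $|D\bar\varphi|(U)\le Ct$. By the Sobolev inequality in $BV$,
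$$
|\{\varphi\ne\bar\varphi\}|\le C(t/\tau)^{n/(n-1)}=o(t).
$$
Using Hölder's inequality again, $\int_U|\nabla\varphi-\nabla\bar\varphi|=o(t)$.

Now integrate $\sigma:\nabla\bar\varphi$ by parts. The volume term and the term on $J_\varphi$ are at most $C\tau t\|\sigma\|_{C^1}$. The boundary term is controlled by the Cauchy–Schwarz inequality and the trace estimate
$$
\|\bar\varphi\|_{L^2(\partial U)}^2\le C\tau\|\bar\varphi\|_{L^1(\partial U)}\le C\tau t. \qquad ∎
$$

*Proof of Theorem 5.1.* Fix $\delta_*\in(0,1)$ such that $\det A$ is bounded below by a positive constant whenever $|A-\nabla y(x)|\le3\delta_*$ and $x\in D\cup\{|d|<\rho\}$.

Let $(G,v)$ be admissible with finite energy, and let $a=\ell(G)$. We may redefine $v=y_a$ in $G$. Then $w:=v-y_a$ vanishes in $G$ and outside $\Omega$. Set
$$
V:=\begin{cases}|\nabla w|^2&\text{where }|\nabla w|\le\delta_*,\\ 1+W(\nabla v)&\text{elsewhere,}\end{cases}
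\qquad
\varepsilon^2:=\operatorname{Exc}(G)+\int_\Omega V+\kappa\,\mathcal H(J_v\cap G^{(0)}),
$$
where the excess is relative to $F_a$. We have $q(\nabla w)\le V$, and $|G\triangle F_a|^2\le C\varepsilon^2$ by Lemma 5.4. It therefore suffices to prove
$$
\mathcal F_\kappa(G,v)-f(a)\ge c_1\varepsilon^2 \tag{5.4}
$$
for small $\operatorname{dist}_1(G,v)$. The constant $c_1\le1/2$ is independent of $\kappa$ and is chosen in Step 5. If $\varepsilon=0$, then $(G,v)=(F_a,y_a)$ and there is nothing to prove.

Suppose that (5.4) fails along a sequence with $\operatorname{dist}_1\to0$, so that $a\to0$. We omit the index, and $o(\cdot)$ refers to this sequence. Until the end of Step 5, the symbols $F,\Sigma,D,y,\sigma,G_\psi$ refer to the moving pair $(F_a,y_a)$, while the fixed pair carries the subscript $0$. The constants $c,C$ are independent of $\kappa$ and of the parameter $\eta$ below. The constants $C_\eta$ may depend on both.

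**Step 1: $\varepsilon\to0$.** By (3.1), $P_\gamma(G)-P_\gamma(F)=\operatorname{Exc}(G)+o(1)$. Since $\nabla w\to0$ in measure and $W\ge0$,
$$
\int_{\Omega\setminus G}W(\nabla v)\ge\int_DW(\nabla y)+\int_\Omega V-o(1).
$$
Thus $\varepsilon^2-o(1)\le\mathcal F_\kappa(G,v)-f(a)<\varepsilon^2/2$.

**Step 2: a Lipschitz pair.** Fix a small $\eta$. Apply Lemma 5.4, with $\min\Delta_\eta$ in place of $\eta$, to obtain $\psi$. Then $|G\triangle G_\psi|=o(\varepsilon^2)$ and
$$
\mathcal R:=\operatorname{Exc}(G)-\operatorname{Exc}(G_\psi)\ge-\eta\varepsilon^2.
$$
By (3.1), and since $V\le1+W(\nabla v)$,
$$
\mathcal F_\kappa(G,v)\ge P_\gamma(G_\psi)+\int_{D_\psi}W(\nabla v)+\mathcal R+\int_{G_\psi\setminus G}V+\kappa\,\mathcal H(J_v\cap G^{(0)})-o(\varepsilon^2). \tag{5.5}
$$

Let $U:=\mathbb R^n\setminus\overline{G_\psi}$. Up to an $\mathcal H$-null set, $J_w\cap U$ is contained in $(J_v\cap G^{(0)})\cup(\partial^*G\setminus\Gamma_\psi)$. Hence $\mathcal H(J_w\cap U)\le C_\eta\varepsilon^2$.

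By (2.1), $|\nabla w|+|\nabla w|^p\le CV$ where $|\nabla w|>\delta_*$. So Lemma 5.3 applies to $|\nabla w|\chi_U$. It gives a level $\delta\in\Delta_\eta$, which is constant along a subsequence. Note that $\|\psi\|_{W^{1,\infty}}\le\delta$.

Let $u$ be given by Lemma 5.5 with $\lambda=\delta$, and put $\tilde v:=y+u$. Let $S$ be the set of points of $U$ at which $w-u$ does not have approximate limit zero. It agrees with $U\cap\{w\ne u\}$ up to a Lebesgue null set. Far enough along the sequence,
$$
\|u\|_{W^{1,\infty}}\le C\delta,\qquad \delta^2|S|\le C\eta\varepsilon^2. \tag{5.6}
$$

**Step 3: the energy of the Lipschitz pair.** The sets $G$ and $F$ have the same volume and the same moments. Hence
$$
\int_{G_\psi}g_i-\int_Fg_i=o(\varepsilon^2),\qquad i=0,\dots,m.
$$
Since $\|\psi\|_{H^1}\le C\varepsilon$, it follows that $\int_\Sigma\psi g_i=O(\varepsilon^2)$.

Transported to the fixed pair, the coefficients of (3.2) converge uniformly as $a\to0$. So (3.4) holds for the moving pair with uniform constants. Apply Lemma 3.1 with $g=g^a$, noting that $\nabla g^a\to0$. For $\eta$ small we obtain
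$$
\mathcal F(G_\psi,\tilde v)-f(a)\ge c\Big(\operatorname{Exc}(G_\psi)+\int_{D_\psi}|\nabla u|^2\Big)-o(\varepsilon^2). \tag{5.7}
$$

**Step 4: the remainder.** We claim that
$$
\int_{D_\psi}\big(W(\nabla v)-W(\nabla\tilde v)\big)\ge c\int_SV-C\sqrt\eta\,\varepsilon^2-o(\varepsilon^2). \tag{5.8}
$$
The left side equals
$$
\int_U\sigma:\nabla(w-u)+\int_SE(\nabla y,\nabla w)-\int_SE(\nabla y,\nabla u).
$$
The first term is $o(\varepsilon^2)$. This follows from Lemma 5.6 with $t=C_\eta\varepsilon^2$ and the last assertion of Lemma 3.1. The third integral is at most $C\eta\varepsilon^2$ in modulus, by (5.6). We estimate the second one by localization.

Fix finite $\delta$-dense subsets of $D_0$ and of $\Sigma_0$. Tile $\mathbb R^n$ by cubes $K$ of side $\delta$. By Fubini's theorem, we can translate the tiling so that the faces meet $S$ in a set of $\mathcal H$-measure at most $n|S|/\delta$. To each cube $K$ meeting $D_\psi$ we associate a point $x_K$ and a map $\Psi$.

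- If $\operatorname{dist}(K,\Sigma_0)>2\delta$, then $K\subset U$. Choose $x_K$ in the finite subset of $D_0$, within distance $\delta$ of $K$, and put $\Psi(z)=x_K+z$.
- Otherwise choose $x_K$ in the finite subset of $\Sigma_0$, within distance $3\delta$ of $K$. Since $\Sigma\to\Sigma_0$ in $C^1$, near $K$ the surface $\Gamma_\psi$ is a graph over the tangent plane to $\Sigma_0$ at $x_K$. The graph function $k$ is $C\delta$-Lipschitz, with $|k(0)|\le C\delta$. Put $\Psi(z)=x_K+z+k(z')\nu_0(x_K)$, where $z'$ is the tangential part of $z$.

In both cases $\Psi$ preserves volume, $|\nabla\Psi-I|\le C\delta$, and
$$
\Psi^{-1}(K\cap U)=\Psi^{-1}(K)\cap H_{x_K}\subset B_{C\delta}.
$$

Let $A:=\nabla y_0(x_K)$. On $B_{C\delta}$ we have $\nabla(\tilde v\circ\Psi)=A+O(\delta)$. Lemma 2.2 gives $T$ with $T(\tilde v(\Psi z))=Az$ on this ball. Define on $H_{x_K}$
$$
\varphi_K(z):=\big(T(v(\Psi z))-Az\big)\,\chi_K(\Psi z).
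$$
This map vanishes a.e. outside $\Psi^{-1}(S\cap K)$. Its jump set is contained in the preimage of $(J_w\cap U)\cup(S\cap\partial K)$. Therefore
$$
|\{\varphi_K\ne0\}|+\mathcal H(J_{\varphi_K})\le C_\eta\varepsilon^2.
$$
The points $x_K$ range over a fixed finite set, and there are at most $C_\eta$ cubes. So (2.6) yields
$$
\sum_K\int_{H_{x_K}}\big(E(\nabla y_0(x_K),\nabla\varphi_K)-c_Wq(\nabla\varphi_K)\big)\ge-o(\varepsilon^2). \tag{5.9}
$$

For $x\in S\cap K$, let $Z=\nabla w(x)$ and $Z'=\nabla\varphi_K(\Psi^{-1}x)$. By Lemma 2.2,
$$
A+Z'=H_1(\nabla y(x)+Z)H_2,\qquad |H_i-I|\le C\delta.
$$
Also $|A-\nabla y(x)|\le C\delta$, so $|Z'-Z|\le C\delta(1+|Z|)$. We deduce that
$$
E(A,Z')-c_Wq(Z')\le E(\nabla y(x),Z)-c_Wq(Z)+C\big(\delta V+\delta V^{1/2}+\delta^2\big). \tag{5.10}
$$
Indeed, if $|Z|\le\delta_*$, then $E$ is smooth at the arguments involved and vanishes to second order at $Z=0$. The error is then at most $C\delta(|Z|+\delta)$. If $|Z|>\delta_*$, we use (2.2), the Lipschitz continuity of $q$, and $1+|Z|\le CV$. The error is then at most $C\delta V$.

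By (5.6), the integral over $S$ of the error in (5.10) is at most
$$
C\big(\delta\varepsilon^2+\delta|S|^{1/2}\varepsilon+\delta^2|S|\big)\le C\sqrt\eta\,\varepsilon^2.
$$
Together with (5.9), this gives
$$
\int_SE(\nabla y,\nabla w)\ge c_W\int_Sq(\nabla w)-C\sqrt\eta\,\varepsilon^2-o(\varepsilon^2).
$$
Finally, $V\le2E(\nabla y,\nabla w)+Cq(\nabla w)$ on $S$, by (2.5) and Taylor's formula. This proves (5.8).

**Step 5: conclusion.** We have $V=|\nabla u|^2$ a.e. in $D_\psi\setminus S$, and $V=0$ in $G$. Moreover $\operatorname{Exc}(G)=\operatorname{Exc}(G_\psi)+\mathcal R$ with $\mathcal R\ge-\eta\varepsilon^2$. Adding (5.5), (5.7) and (5.8), we find
$$
\mathcal F_\kappa(G,v)-f(a)\ge\big(c_2-C\sqrt\eta-o(1)\big)\varepsilon^2,
$$
where $c_2\in(0,1]$ and $C$ do not depend on $\eta$, $\kappa$ or $c_1$. Take $c_1=c_2/2$ and $\eta$ small. This is a contradiction, and (5.1) is proved.

**Step 6: the converse.** We return to the fixed pair. Testing (5.1) with $(F,y+tu)$, for smooth $u$ and $t\to0$, gives elastic stability.

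Let $x$, $\varphi_k$, $t_k$ be as in Definition 2.1, and put $A=\nabla y(x)$. We prove (2.6) with $c_W=c$. We may assume $\int E(A,\nabla\varphi_k)\le c\int q(\nabla\varphi_k)$. Then (2.1) and (2.5) give
$$
\int_{\{\varphi_k\ne0\}}\big(1+|\nabla\varphi_k|^p+W(A+\nabla\varphi_k)\big)\le Ct_k.
$$

Fix a small $r$. Let $\Psi$ be as in Step 4, with base point $x$, with $\psi=0$, and at scale $r$. Lemma 2.2 gives $T$ with $T(y(\Psi z))=Az$ on $B_{2r}$. Define
$$
v_k(\Psi z):=T^{-1}\big(Az+r\varphi_k(z/r)\big)\quad\text{for }z\in H_x\cap B_{2r},
$$
and $v_k=y$ elsewhere. Then $(F,v_k)$ is admissible, $\operatorname{dist}_1(F,v_k)\to0$, and the cracks have measure at most $Cr^{n-1}t_k$.

Apply (5.1) with $\kappa=r^2$, use Lemma 2.2 and (2.2), and divide by $r^n$. For large $k$,
$$
\int_{H_x}\big(W(A+\nabla\varphi_k)-W(A)\big)\ge c\int_{H_x}q(\nabla\varphi_k)-Crt_k.
$$
Since $DW(A)\nu(x)=0$ when $x\in\Sigma$, Lemma 5.6 gives $\int_{H_x}DW(A):\nabla\varphi_k=o(t_k)$. As $r$ is arbitrary, (2.6) follows. ∎

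## 6. Quasiconvexity and convergence in measure

We now give a sufficient condition for (2.6) which involves no cracks. Put
$$
W_M(A):=\min\{W(A),M(1+|A|^p)\},
$$
with $M$ so large that $W_M=W$ near $\nabla y(\overline D)$. Consider the following condition: for some such $M$ and some $c_M>0$,
$$
\int_{H_x}\big(W_M(\nabla y(x)+\nabla\varphi)-W(\nabla y(x))\big)\ge c_M\int_{H_x}q(\nabla\varphi) \tag{6.1}
$$
for all $x\in D\cup\Sigma$ and all Lipschitz maps $\varphi$ vanishing outside $B_1$.

We use the following theorem of Ambrosio [Am] and Kristensen [Kr]. Let $h(x,Z)$ be a Carathéodory function, quasiconvex in $Z$, with $c|Z|^p-C\le h\le C(1+|Z|^p)$. Let $w_k\in GSBV^p(D)$ converge to $0$ in measure, with $\|\nabla w_k\|_{L^p}+\mathcal H(J_{w_k})$ bounded. Then $\liminf\int_Dh(x,\nabla w_k)\ge\int_Dh(x,0)$.

**Proposition 6.1.** *Let $(F,y)$ be a critical pair satisfying (6.1). Then the Weierstrass condition holds. If the pair is also elastically stable, then Theorem 5.1 and Corollary 5.2 hold with $\operatorname{dist}_0$ in place of $\operatorname{dist}_1$. If $W\le C(1+|\cdot|^p)$, then (6.1) is equivalent to the Weierstrass condition.*

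*Proof.* Let $A=\nabla y(x)$, and let $E_M(Z):=W_M(A+Z)-W(A)-DW(A):Z$, so that $E_M\le E(A,\cdot)$. The linear term integrates to zero for Lipschitz test functions, by (2.4). Hence (6.1) reads $\int(E_M-c_Mq)(\nabla\varphi)\ge0$.

Let $\varphi=\varphi_k$ and $t=t_k$ be as in Definition 2.1. As in Step 6, we may assume $\int|\nabla\varphi|^p\le Ct$. Fix $j_0\in\mathbb N$. By the $L^p$ bound for $\mathcal M$, some $\lambda\in\{1,2,\dots,2^{j_0}\}$ satisfies
$$
\lambda^p|\{\mathcal M(|\nabla\varphi|\chi_{H_x})>\lambda\}|\le Ct/j_0.
$$
Let $u$ be the truncation of $\varphi$ given by Lemma 5.5, and let $S=\{\varphi\ne u\}$. On $S$ we have $E(A,\nabla\varphi)-c_Mq(\nabla\varphi)\ge-C$ and $E_M(\nabla u)\le C\lambda^p$. Therefore
$$
\int\big(E(A,\nabla\varphi)-c_Mq(\nabla\varphi)\big)\ge\int(E_M-c_Mq)(\nabla u)-C\lambda^p|S|\ge-\frac{Ct}{j_0}-C2^{j_0p}t^{n/(n-1)}.
$$
Letting $k\to\infty$ and then $j_0\to\infty$ proves (2.6). If $W$ has $p$-growth, then $W_M=W$ for large $M$, and the converse follows by scaling.

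Now reduce $c$ in (5.1) so that $c\le\frac12\min\{1,c_M\}$. Suppose that (5.1) fails along a sequence with $\operatorname{dist}_0(G_k,v_k)\to0$. Put $w_k:=(v_k-y)\chi_{\Omega\setminus G_k}$. Then
$$
\mathcal F_{\kappa/2}(G_k,v_k)\le\mathcal F(F,y)+\frac{c_M}2\int q(\nabla w_k)+o(1). \tag{6.2}
$$
In particular, $\|\nabla w_k\|_{L^p}+\mathcal H(J_{w_k})$ is bounded.

Let $h(x,\cdot)$ be the quasiconvex envelope of $W_M(\nabla y(x)+\cdot)-c_Mq$. By (6.1), $h(x,0)=W(\nabla y(x))$. The theorem quoted above and the lower semicontinuity of $P_\gamma$ give
$$
\mathcal F_{\kappa/2}(G_k,v_k)\ge\mathcal F(F,y)+c_M\int q(\nabla w_k)-o(1).
$$
Comparing with (6.2), we get $\operatorname{dist}_1(G_k,v_k)\to0$. This contradicts Theorem 5.1. The proof of Corollary 5.2 is unchanged. ∎

**Remark 6.2.** Let $W$ be given by (2.3), with $p\ge n$ and $h$ convex. By convexity, $E(\nabla y(x),Z)$ is bounded below by $c|Z|^2$ plus a linear combination of minors of $Z$. For large $M$ the same bound holds for $E_M$. Thus (6.1) is automatic in $D$, and only the condition on the surface of the cavity remains.

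For the planar neo-Hookean energy $\frac\mu2|A|^2+h(\det A)$, the bound is $\frac\mu2|Z|^2+h'(\det\nabla y)\det Z$. On $\Sigma$, with unit tangent $\tau$, the equation $\sigma\nu=0$ gives
$$
|h'(\det\nabla y)|=\mu\,\frac{|\nabla y\,\nu|}{|\nabla y\,\tau|}.
$$
Hence (6.1) holds whenever the tangential stretch exceeds the normal one along $\Sigma$, however large the strain.

## 7. The case of the disk

Let $n=2$, $\Omega=B_R$ and $F=B_1$, and let the surface tension be $\gamma|\nu|$ with $\gamma>0$ a constant. Take
$$
W(A)=\tfrac12\operatorname{dist}^2(A,SO(2))+h(\det A),
$$
where $h$ is as in (2.3) and vanishes on $[1,\infty)$. For $\alpha>0$, let
$$
y(x)=(1+\alpha)x+\alpha\frac{x}{|x|^2}\quad\text{in }D.
$$
On $\partial B_R$ this is a uniform stretch.

The matrix $\nabla y$ is symmetric, with eigenvalues $1+\alpha\mp\alpha/|x|^2$ and determinant larger than one. Hence
$$
\sigma=\nabla y-I,\qquad W(\nabla y)=\alpha^2(1+|x|^{-4}),
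$$
and $\sigma=2\alpha\,\tau\otimes\tau$ on $\Sigma$. Since $y$ is harmonic, the pair is critical.

**Theorem 7.1.** *Let*
$$
\gamma_*:=\frac83\,\alpha^2\,\frac{1+2\alpha}{1+4\alpha}.
$$
*If $\gamma\ge\gamma_*$, then for all $R>1$ and $\kappa>0$ the estimate (5.2) holds in a $\operatorname{dist}_0$-neighbourhood of $(B_1,y)$. If $\gamma<\gamma_*$ and $R$ is large, then $(B_1,y)$ is not a local minimizer, even among regular pairs.*

As $\alpha\to0$, the threshold becomes $\alpha^2/\gamma=3/8$, the value found for linear elasticity in [SW].

*Proof.* Put $|A|_+^2:=(A_{11}+A_{22})^2+(A_{21}-A_{12})^2$. Then
$$
\tfrac12\operatorname{dist}^2(A,SO(2))=\tfrac12|A|^2-|A|_++1.
$$
For $A=\nabla y(x)$ we have $|A|_+=s:=2+2\alpha$, and
$$
|A+Z|_+\le\frac{|A+Z|_+^2+s^2}{2s}=s+\operatorname{tr}Z+\frac{|Z|_+^2}{2s}.
$$
Since $|Z|_+^2\le2|Z|^2$, this gives $E(A,Z)\ge\frac{\alpha}{2+2\alpha}|Z|^2$. The same bound holds for $E_M$ when $M$ is large. So the pair is elastically stable and satisfies (6.1).

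The form (3.2) becomes
$$
\mathcal Q(\psi,u)=I(u)-4\alpha\int_0^{2\pi}\psi\,\tau\cdot\partial_\theta u+\int_0^{2\pi}\big(\gamma(\psi'^2-\psi^2)+4\alpha^2\psi^2\big),
$$
where
$$
I(u):=\int_D\Big(|\nabla u|^2-\frac{(\operatorname{curl}u)^2}{2+2\alpha}\Big).
$$
We use complex notation, extend $u$ by zero outside $B_R$, and write $u(e^{i\theta})=\sum u_je^{ij\theta}$. All area integrals below are over $\{|z|>1\}$. Since $\int\det\nabla u=-\pi\sum j|u_j|^2$,
$$
I(u)=2\pi\sum_{j\in\mathbb Z}j|u_j|^2+\int\big(4(\operatorname{Re}u_z)^2+\omega(\operatorname{Im}u_z)^2\big),\qquad \omega:=\frac{2+4\alpha}{1+\alpha}.
$$

Let $P(z):=\sum_{j\ge1}ju_{-j}z^{-j-1}$ and $S:=\sum_{j\ge1}j|u_{-j}|^2$. By Green's formula, $\int u_z\overline P=-\pi S$. Moreover
$$
\int(\operatorname{Re}P)^2=\int(\operatorname{Im}P)^2=\frac{\pi S}2.
$$
The Cauchy–Schwarz inequality bounds the last integral in $I(u)$ from below by $8\pi\omega S/(4+\omega)$. Hence
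$$
I(u)\ge2\pi\sum_{j\ge1}j|u_j|^2+\pi c_\alpha\sum_{j\ge1}j|u_{-j}|^2,\qquad c_\alpha:=\frac{2+8\alpha}{3+4\alpha}. \tag{7.1}
$$
Equality requires $(4\operatorname{Re}u_z,\omega\operatorname{Im}u_z)$ to be a multiple of $(\operatorname{Re}P,\operatorname{Im}P)$. Then $u_z$ is real analytic and vanishes outside $B_R$, so $u_z\equiv0$. It follows that $\bar u$ is holomorphic, and hence zero. Thus (7.1) is strict for $u\ne0$.

For $\psi=\operatorname{Re}\sum_{k\ge1}\psi_ke^{ik\theta}$ we have
$$
\int_0^{2\pi}\psi\,\tau\cdot\partial_\theta u=\pi\sum_{k\ge1}\operatorname{Re}\big((k+1)\overline{\psi_k}\,u_{k+1}-(k-1)\psi_k\,u_{1-k}\big).
$$
Using (7.1) and minimizing over the coefficients $u_j$, we get
$$
\begin{aligned}
\mathcal Q(\psi,u)&\ge\pi\sum_{k\ge1}\Big(\gamma(k^2-1)+4\alpha^2-2\alpha^2(k+1)-\frac{4\alpha^2}{c_\alpha}(k-1)\Big)|\psi_k|^2\\
&=\pi\sum_{k\ge1}(k-1)\big((k+1)\gamma-3\gamma_*\big)|\psi_k|^2 .
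\end{aligned}
$$
If $\gamma\ge\gamma_*$, the right side is nonnegative and the inequality is strict for $u\ne0$. If $u=0$ and $\psi\ne0$, then $\mathcal Q>0$ by Wirtinger's inequality. So the second variation is positive, and Corollary 5.2 and Proposition 6.1 give the first claim.

Now let $\gamma<\gamma_*$. Take $\psi=\cos2\theta$ and $u=c_1z^{-1}+c_2z\bar z^{-2}+c_3\bar z^{-3}$, where
$$
c_1=-\frac{2\alpha}{c_\alpha},\qquad c_2=\frac{4-\omega}{4+\omega}\,c_1,\qquad c_2+c_3=\alpha.
$$
On the whole exterior domain all the inequalities above are equalities, so $\mathcal Q(\psi,u)=3\pi(\gamma-\gamma_*)<0$. Since $u=O(1/|z|)$ and $\nabla u=O(1/|z|^2)$, the sign is preserved when $u$ is cut off in $B_R$ with $R$ large. Lemma 3.1 then gives regular admissible pairs, arbitrarily close to $(B_1,y)$, with smaller energy. ∎
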